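# Uniqueness of all radial bound states of a Hardy–Hénon equation with absorption

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study

$$\Delta u+|x|^\sigma|u|^{p-2}u-|u|^{q-2}u=0\quad\text{in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{1}$$

A *solution* is a continuous function in $H^1_{\rm loc}$ that tends to $0$ at infinity and satisfies the equation in distributions. We assume throughout that

$$1<q<p,\quad -\min\{2,N\}<\sigma\le0,\quad (N-2)p<2(N+\sigma),\quad (2+\sigma)(2-q)>2(2-p). \tag{H}$$

If $N=1$, we also assume $p=2$ and $\sigma<0$. The last inequality in (H) is automatic if $p\ge2$ or $\sigma=0$.

### Known results

Iagar and Laurençot [1] treat $p=2$, $q=1+1/m$ with $m>1$, and $\sigma<0$. They prove that (1) has exactly one nontrivial solution that is non-negative, radial and non-increasing. Its central value separates the shooting solutions that cross zero from those that reach a positive minimum. Existence is from [2]. For $q=2$, uniqueness of positive radial solutions with weights goes back to [3].

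The uniqueness theorems for sign-changing solutions of (1) that I know of all require $\sigma=0$. In that case the radial solution with $n$ nodes is unique up to sign when:

- $N=2$, or $N=3$ and $(p-1)^2+(q-1)^2\le1$ (Cortázar, García-Huidobro and Yarur [4], who treat further exponents for $n=1$);
- $N\ge3$ and $q=2$ (Tang [5]);
- $N\ge2$ and $p=2$ (Zhang and Zhang [6]);
- $N\ge3$ and $q>2$ (Chen and Wang [7]).

Tang conjectured uniqueness for $\sigma=0$, all $1<q<p$ and all $N\ge2$; see [7]. Further autonomous problems are treated in [8]. The weighted problems in [9] reduce to an autonomous nonlinearity with variable damping, whereas in (1) only one of the two terms carries the weight.

### New results

Put $f(r,u)=r^\sigma|u|^{p-2}u-|u|^{q-2}u$. For $a>0$ let $u_a$ solve

$$u''+\frac{N-1}{r}u'+f(r,u)=0,\qquad u(0)=a,\qquad \lim_{r\to0}r^{N-1}u'=0. \tag{2}$$

Let $R(a)\le\infty$ be the first point where $u_a=u_a'=0$. If $R(a)<\infty$, extend $u_a$ by zero.

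**Theorem 1.** *There are numbers $0=a_{-1}<a_0<a_1<\cdots$, with $a_n\to\infty$, such that the following holds for every $n\ge0$.*

1. *$U_n:=u_{a_n}$ solves (1) and changes sign exactly $n$ times. It has compact support if and only if $q<2$. The nontrivial radial solutions of (1) are exactly $\pm U_0,\pm U_1,\dots$*
2. *If $a_{n-1}<a<a_n$, then $u_a$ has exactly $n$ zeros and stays away from $0$ at infinity.*
3. *At $a=a_n$, the variation $\partial_au_a$ has exactly $n+1$ zeros in $(0,R(a_n))$.*

**Theorem 2.** *If $\sigma<0$, then $U_0$ is the only nontrivial non-negative solution of (1). No symmetry or monotonicity is assumed.*

Both theorems cover the whole parameter range of [1]. They also apply to weak solutions in the energy class used there (Section 6). They extend the uniqueness theorem of [1] to every number of nodes, remove its symmetry and monotonicity hypotheses, and for $N\ge2$ allow all exponents in (H).

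For $\sigma=0$, Theorem 1 proves Tang's conjecture in the entire Sobolev-subcritical range. This includes the ranges $q<2<p$ and $q<p<2$ in every dimension, and the proof does not use [4–7]. The cases $\sigma>0$, and $N=1$ with $p\ne2$, are not treated.

Counting the zeros of $\partial_au_a$ is the method of Coffman and Kwong [10]. The positivity of Pohozaev functions is used as in [1, 5, 7], and the existence scheme follows [11]. The new ingredient is an explicit Riccati barrier for the linearized equation, defined across all nodal intervals at once (Proposition 6). It replaces the induction over phases in [5].

Below, $C$ and $\delta$ denote positive constants that may change from line to line.

## 2. The shooting problem

Set
$$\nu=\frac{N-2}2,\qquad \alpha=N+\sigma-\nu p>0,\qquad \beta=N-\nu q>0,$$
$$E=\frac{u'^2}2+\frac{r^\sigma|u|^p}p-\frac{|u|^q}q,\qquad P=r^NE+\nu r^{N-1}uu'.$$
Along solutions,

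$$-rE'=(N-1)u'^2+\frac{|\sigma|}p r^\sigma|u|^p,\qquad P'=r^{N-1}\Big(\frac\alpha p r^\sigma|u|^p-\frac\beta q|u|^q\Big). \tag{3}$$

**Well-posedness.** Near $0$, problem (2) is equivalent to
$$u(r)=a-\int_0^r\tau^{1-N}\int_0^\tau\xi^{N-1}f(\xi,u(\xi))\,d\xi\,d\tau.$$
On a short interval the right side is a contraction near the constant $a$, and it is smooth in $(a,u)$. In particular $u'=O(r^{1+\sigma})$ and $P(0+)=0$.

The equation is smooth where $r>0$ and $u\ne0$. Near a simple zero, take $u$ as the independent variable. The resulting system for $(r,u')$ is continuous in $u$ and continuously differentiable in the unknowns. Hence $u_a$ is unique, and $(u_a,u_a')$ is $C^1$ in $(r,a)$ for $0<r<R(a)$. There is no blow-up, because $E$ is non-increasing and $p>q$.

The variation $v=\partial_au_a$ solves
$$v''+\frac{N-1}rv'+f_u(r,u)v=0,\qquad v(0)=1,\qquad v'=O(r^{1+\sigma}).$$
Since $f_u(r,u)$ is locally integrable on $(0,R(a))$, the zeros of $v$ are simple. Let $Z(a)$ be the number of zeros of $u_a$ in $(0,R(a))$.

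Given $r_1>0$, we fix $\varepsilon=\varepsilon(r_1)>0$ so small that

$$f_u<0,\qquad 2r^\sigma|u|^p\le|u|^q,\qquad P'<0\qquad\text{for } r\ge r_1,\ 0<|u|\le\varepsilon. \tag{4}$$

At a critical point with $u\neq0$ and $E\ge0$ we have $r^\sigma|u|^p>|u|^q$. Therefore

$$\text{such a point is a strict local maximum of }|u|,\text{ and }|u|>\varepsilon\text{ there if }r\ge r_1. \tag{5}$$

Likewise, $u_a'<0$ near $0$ if $E\ge0$ there.

**Lemma 1.** *Let $r_1\le\rho<\rho'<R(a)$ be consecutive zeros of $u_a$, and let $D=\int_\rho^{\rho'}(-rE')\,dr$. With constants independent of $a,\rho,\rho'$,*
$$D\ge\delta,\qquad \int_\rho^{\rho'}E\le C\big(E(\rho)+\sqrt{E(\rho)}\big)D.$$
*Consequently there is $\delta_0=\delta_0(r_1)>0$ such that*

$$E(\rho)\le\delta_0\quad\Longrightarrow\quad 0<\rho'E(\rho')\le\rho E(\rho)-\delta_0. \tag{6}$$

*Proof.* On $[\rho,\rho']$ we have $E>0$. By (5), $|u|$ rises to a single maximum, larger than $\varepsilon$, and then falls. Multiplying (2) by $u$ and integrating over $(\rho,\rho')$ gives
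$$\int u'^2=\int(r^\sigma|u|^p-|u|^q)+\frac{N-1}2\int\frac{u^2}{r^2}.$$
This implies $\int(u'^2+|u|^q)\le CD$. For $N=1$ this is immediate from (3). For $N\ge2$, use $D\ge\int u'^2$ together with $r^\sigma|u|^p\ge\frac pq|u|^q-\frac p2u'^2$.

Now $u'^2+|u|^q\ge2|u|^{q/2}|u'|$ gives $D\ge\delta$. Where $|u|\le\varepsilon$ we have $E\le\sqrt{E(\rho)}\,|u'|$, which integrates to at most $2\varepsilon\sqrt{E(\rho)}$. Elsewhere $E\le E(\rho)\varepsilon^{-q}|u|^q$. This proves the second estimate. Finally, (6) follows from $\rho'E(\rho')-\rho E(\rho)=\int E-D$. ∎

Call $u_a$ *trapped* if $E(r_0)<0$ for some $r_0$. Then $|u_a|^q\ge q|E(r_0)|$ beyond $r_0$. Being trapped is an open condition on $a$, and $Z$ is locally constant at such $a$. Call $u_a$ a *bound state* if $u_a\to0$ as $r\to R(a)$.

**Lemma 2.** *$Z(a)$ is finite, and $u_a$ is either trapped or a bound state.*

*Proof.* Suppose there are infinitely many zeros $\rho_1<\rho_2<\cdots$. Since $|u|$ exceeds $\varepsilon(\rho_1)$ between them, $\rho_i\to\infty$. Let $E_\infty=\lim E\ge0$. By (6), $E_\infty>0$. Lemma 1 then gives
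$$\int_{\rho_1}^{\rho_i}E\le C\int_{\rho_1}^{\rho_i}(-rE')=C\Big(\int_{\rho_1}^{\rho_i}E-\rho_iE(\rho_i)+\rho_1E(\rho_1)\Big)=o(\rho_i),$$
a contradiction.

Now suppose $u_a$ is neither trapped nor a bound state. Then $R(a)=\infty$ and $E\ge0$. By (5), $|u|$ is eventually monotone, so $|u|\ge\delta$ for large $r$. Each of the following cases is contradictory.

- If $\sigma=0$, then $u$ is bounded and converges to a nonzero root of $f$. So $|u|\to1$ and $\lim E=\frac1p-\frac1q<0$.
- If $\sigma<0$ and $N\ge2$, then $-rE'\ge\delta(E+|u|^q/q)$. So $E\to-\infty$.
- If $N=1$, then $x=-u'/u$ satisfies $x'=x^2+r^\sigma-|u|^{q-2}\ge(1-\frac q2)(x^2+r^\sigma)$. As $\sigma>-1$, $x$ blows up at a finite radius. ∎

**Lemma 3.** *The nontrivial radial solutions of (1) are exactly the bound states and their negatives. A bound state has $E>0$ on $(0,R(a))$.*

*Proof.* Bound states clearly solve (1). Conversely, a radial solution satisfies the integral equation with $a=u(0)$. It has $E\ge0$, because $E$ is non-increasing and $u\to0$. If $E(r_0)=0$, then $E\equiv0$ beyond $r_0$, and (3) forces $u\equiv0$ there.

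It remains to exclude $u(0)=0$. In that case $\mu(r)=\max_{[0,r]}|u|$ satisfies
$$\mu\le C(r^{2+\sigma}\mu^{p-1}+r^2\mu^{q-1}).$$
By (H), $2+\sigma>2(2-p)$. Hence $\mu=O(r^2)$, and then $u'=O(r)$. So $E(0+)=0$ and $u\equiv0$. ∎

**Lemma 4.** *Let $u=u_a$ be a bound state and $R=R(a)$. Near $R$ we have $uu'<0$ and $u'^2\ge|u|^q/q$.*

- *If $q<2$, then $R<\infty$ and $|u|^{2-q}\asymp(R-r)^2$ near $R$.*
- *If $q\ge2$, then $R=\infty$.*

*In both cases $\int_0^R r^{N-1}|u|^q\,dr<\infty$, and $r^\nu u$, $r^{\nu+1}u'$, $r^N|u|^q$ and $P$ tend to $0$ as $r\to R$.*

*Proof.* The first claim follows from $E>0$, (4) and (5).

If $q<2$, integrating $|u'|\ge\delta|u|^{q/2}$ gives $R<\infty$ and the lower bound. Integrating (2) twice from $R$ gives $|u|\le C(R-r)^2|u|^{q-1}$, which is the upper bound. The remaining claims are then clear.

If $q\ge2$, then $N\ge2$ and $f$ is locally Lipschitz in $u$, so $R=\infty$. By (4), $r^{N-1}|u'|$ eventually decreases, and $\int^\infty r^{N-1}|u|^{q-1}<\infty$. Since $|u|$ eventually decreases, $r^N|u|^q\to0$. For $N\ge3$, both $u$ and $ru'$ are $O(r^{2-N})$. For $N=2$, the limit of $ru'$ must be $0$ since $u$ is bounded. ∎

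**Lemma 5.** *$Z(a)=0$ for small $a$, and $Z(a)\to\infty$ as $a\to\infty$.*

*Proof.* Write $u_a(r)=aU(a^{(p-2)/(2+\sigma)}r)$. Then $U(0)=1$, and $U$ solves (2) with the absorption term multiplied by
$$\kappa=a^{\,q-2-2(p-2)/(2+\sigma)}.$$
The exponent is negative by (H).

Suppose $U$ has a simple zero. Up to the first one its energy is positive, so $U$ decreases, and $0\le-U'\le r^{1+\sigma}/(N+\sigma)$. Thus $U\ge\frac12$ on some $[0,r_0]$ independent of $\kappa$. The energy at $r_0$ is at most $C-\kappa2^{-q}/q$. This is impossible for large $\kappa$, that is, for small $a$.

For the second claim, by continuous dependence on $\kappa$, it suffices to show that $U$ has infinitely many simple zeros when $\kappa=0$. In that case $P$ is positive and increasing, so all zeros are simple.

Suppose that, up to sign, $U>0$ for large $r$. Then $r^{N-1}U'$ decreases. It becomes negative, since otherwise $U\ge\delta$ and it would tend to $-\infty$. For $N\le2$ this contradicts $U>0$.

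For $N\ge3$, the decreasing function $rU'+(N-2)U$ must stay non-negative. Hence, for large $r$,
$$P\le r^{N+\sigma}U^p/p,\qquad (N-2)r^{N-2}U\ge-r^{N-1}U'\ge\delta r^{N+\sigma}U^{p-1}.$$
So $r^{2+\sigma}U^{p-2}\le C$. If $p\le2$, this contradicts the boundedness of $U$. If $p>2$, it gives $P\le Cr^{-2\alpha/(p-2)}\to0$, again a contradiction. ∎

## 3. The barrier

In Sections 3 and 4, $u=u_a$ is a bound state with $Z(a)=n$, and $R=R(a)$.

For $N\ge2$ put $t=\log r$, $w=r^\nu u$ and $\varphi=r^\nu v$. For $N=1$ put $t=r$, $w=u$ and $\varphi=v$. Let $I$ be the interval of $t$ corresponding to $0<r<R$, and let $T=\sup I$. Dots denote $d/dt$. The linearized equation becomes
$$L\varphi:=\ddot\varphi+W\varphi=0,$$
where $W=r^2f_u-\nu^2$ if $N\ge2$, and $W=f_u$ if $N=1$.

**Proposition 6.** *There are locally absolutely continuous functions $b,c$ on $I$ with the following properties.*

**(a)** *$\mathcal D:=c(\dot b-c)-b(\dot c+Wb)>0$ almost everywhere.*

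**(b)** *$b$ has at most $n+1$ zeros. Near each of them it is $C^1$ with nonzero derivative.*

**(c)** *If $R<\infty$, then $c/b=O\big(1/(R-r)\big)$ as $r\to R$. If $N=1$, then $c/b\to0$ as $r\to0$.*

*Proof.* Assume $N\ge2$ until Step 5. Define the constants
$$k=\frac\alpha p>0,\qquad j=\frac{\alpha-\beta}{p-q}=\frac\sigma{p-q}-\nu\le-\nu\le0,$$
$$s=\alpha-(p-2)j=\beta-(q-2)j=2+\frac{(2-q)\sigma}{p-q}.$$
Note that $\beta\ge\alpha$, and that $s>0$ by (H). Define the functions
$$y=\frac{r^\alpha|w|^p}p=\frac{r^{N+\sigma}|u|^p}p,\qquad z=\frac{r^\beta|w|^q}q=\frac{r^N|u|^q}q,$$
$$H=2P=\dot w^2-\nu^2w^2+2y-2z,\qquad F=\dot w^2-w\ddot w,$$
$$\psi=(k-j)H+s(y-z),\qquad \theta=\dot w+jw.$$
The equation gives

$$\begin{gathered}
w\ddot w=\nu^2w^2-py+qz,\qquad F=H+(p-2)y-(q-2)z,\\
\dot H=2(\alpha y-\beta z),\qquad \dot y=(\alpha+p\dot w/w)y,\qquad \dot z=(\beta+q\dot w/w)z.
\end{gathered} \tag{7}$$

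For a real number $g$ write $A=\alpha-(p-2)g$ and $B=\beta-(q-2)g$. Differentiating the equation for $w$ gives

$$w\,(L\dot w+gLw)=-(pAy-qBz). \tag{8}$$

In particular, taking $g=j$,

$$L\theta=-s(py-qz)/w=s(\ddot w-\nu^2w). \tag{9}$$

**Step 1: $H>0$ on $I$.** Where $uu'\ge0$, this follows from $E>0$.

Consider a maximal interval on which $uu'<0$. There $y/z=\frac qp r^\sigma|u|^{p-q}$ strictly decreases. So $\dot H$ vanishes at most once, and can only pass from positive to negative. Each end of the interval is a zero of $u$, a critical point of $u$, $r=0$ or $r=R$. At each of these $H\ge0$, by Lemma 4 in the last case. Hence $H>0$ inside.

**Step 2: $F>0$ where $\psi\ge0$.** From the definitions,

$$sF-(p-2)\psi=2kH+s(p-q)z>0. \tag{10}$$

This settles the case $p\ge2$.

For $p<2$ we show that $F>0$ on all of $I$. Where $uu'\ge0$ we have $H>0$ and $H\ge2(y-z)$. So $F\ge H-(2-p)(y-z)>0$ there.

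On a maximal interval where $uu'<0$, put
$$\tilde H=H-\frac{2\alpha y}{N+\sigma}+\frac{2\beta z}N,\qquad\text{so that}\qquad \frac{d\tilde H}{dt}=-\frac{2ru'}u\Big(\frac{p\alpha y}{N+\sigma}-\frac{q\beta z}N\Big).$$
At a critical point of $u$ we have $y>z$, so $\tilde H=2\nu\big(\frac{py}{N+\sigma}-\frac{qz}N\big)\ge0$. At the other possible ends $\tilde H=H\ge0$. As in Step 1, $\tilde H>0$ inside.

If $(2-p)y\le(2-q)z$, then $F\ge H>0$. Otherwise (H) gives $(2+\sigma)y>2z$, and
$$F=\tilde H+\frac{(2+\sigma)py}{N+\sigma}-\frac{2qz}N>0.$$

**Step 3: where $\psi\le0$, we have**

$$G:=\beta z-\alpha y>0,\qquad |\psi|<\tfrac s2\dot w^2,\qquad |\psi|<\tfrac s2\,\theta\dot w. \tag{11}$$

Indeed, $s(z-y)=|\psi|+(k-j)H>|\psi|$ there. So $w\ne0$ and $G>0$. The second inequality follows from $\dot w^2>2(z-y)$. We also note that

$$py-qz\le(p-q)y,\qquad |j|(p-q)y=(\beta-\alpha)y\le G. \tag{12}$$

If $w\dot w<0$, then $\theta\dot w\ge\dot w^2$, and the third inequality holds.

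Otherwise we may assume $w>0$ and $\dot w>0$. Put $K=\psi+\frac s2(\theta^+)^2$, where $\theta^+=\max\{\theta,0\}$, and put $\lambda=s+2(k-j)>s$. By (7),

$$\dot\psi=-\lambda G+s(py-qz)\dot w/w. \tag{13}$$

We claim that $\dot K<0$ wherever $\psi\le0$, $w>0$ and $\dot w>0$.

- If $\theta\le0$, then $0<\dot w/w\le|j|$. So $\dot K=\dot\psi\le-(\lambda-s)G$ by (12).
- If $\theta>0$, then
$$\dot K=-\lambda G+s|j|(py-qz)+s\theta(\nu^2w+j\dot w)\le-(\lambda-s)G,$$
by (12) and because $\nu^2w+j\dot w\le(\nu^2-j^2)w\le0$.

Suppose $K\le0$ at such a point. As long as $K\le0$ we have $\psi\le0$. So $\dot w$ cannot vanish, and $K$ keeps decreasing. Then $w$ is positive and increasing up to $T$, contradicting Lemma 4.

Hence $K>0$. This gives $\theta>0$ and $|\psi|<\frac s2\theta^2\le\frac s2\theta\dot w$, which proves (11).

**Step 4: definition of $b,c$ and proof of (a).** Set

$$g=j+\frac{\max\{\psi,0\}}F,\qquad h=\frac{\min\{\psi,0\}}{\dot w},\qquad b=\dot w+gw,\qquad c=\ddot w+g\dot w+h.$$

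A quotient with zero numerator is read as $0$. By Steps 2 and 3, $g$ and $h$ are locally Lipschitz. Since $\dot\psi=0$ almost everywhere on $\{\psi=0\}$, the first computation below applies almost everywhere on that set too. We ignore the finitely many zeros of $w$.

*The region $\psi\ge0$.* Here $h=0$ and $g\ge j$. The left side of (10) equals $AF$, so $A>0$. Moreover,
$$B-A=(p-q)(g-j)\ge0,\qquad \alpha B-\beta A=(p-q)sg.$$
The definition of $g$ is equivalent to

$$Ay-Bz=(g-k)H. \tag{14}$$

Differentiating (14) gives $F\dot g=(k-g)\dot H+A\dot y-B\dot z$. By (8) and then (7),
$$\begin{aligned}\mathcal D&=-F\dot g+\frac bw(pAy-qBz)\\&=2(g-k)(\alpha y-\beta z)+p(g-k)Ay+(\beta-qg)Bz.\end{aligned}$$
Eliminating $y$ by (14) yields

$$A\mathcal D=(g-k)^2p(A+2k)H+zQ, \tag{15}$$

where
$$Q=AB(B-A)+2(g-k)(\alpha B-\beta A)=(p-q)\big[AB(g-j)+2sg(g-k)\big].$$

If $g\le0$ or $g\ge k$, then $Q\ge0$, and $Q>0$ when $g=k$. So $\mathcal D>0$.

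Now let $0<g<k$ and put $d=k-g$. Since $\beta\ge\alpha$ and $B>A$,

$$Q\ge(B-A)(A^2-2\alpha d). \tag{16}$$

There are three cases.

- *$p\ge2$.* Here $A=2k+(p-2)d\ge\max\{2k,pd\}$. So $A^2\ge2\alpha d$ and $Q\ge0$.
- *$p<2$ and $N=2$.* Here $A\ge\alpha$ and $H\ge2(y-z)$. With (14) this gives $(A+2d)H\ge2(B-A)z$. By (15) and (16),
$$A\mathcal D\ge(B-A)z\,(2d^2+\alpha^2-2\alpha d)>0.$$
- *$p<2$ and $N\ge3$.* Here $B\ge A\ge\alpha\ge s$ and $k<\alpha$. Since $s\le2$ and $|j|\ge\frac12$, we have $\alpha=s+(2-p)|j|\le5|j|$. Therefore
$$\frac Q{(p-q)s}\ge\alpha\Big(g+\frac\alpha5\Big)-2g(\alpha-g)=2g^2-\alpha g+\frac{\alpha^2}5>0.$$

In each case $\mathcal D>0$.

*The region $\psi<0$.* Here $b=\theta$, and
$$\dot b-c=-h,\qquad \dot c+Wb=L\theta+\dot h,\qquad \dot wc-\ddot wb=jF+\psi=kH-G.$$
By (9) and (13), $\dot wL\theta+\dot\psi=-\lambda G$. Using $\dot w\dot h=\dot\psi-h\ddot w$ and then (11), we obtain
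$$\dot w^2\mathcal D=\lambda G\,\theta\dot w-(kH-G)\psi\ \ge\ G\,(\lambda\theta\dot w-|\psi|)>0.$$

**Step 5: (a) for $N=1$.** Now $p=2$ and $-1<\sigma<0$. Redefine
$$y=\tfrac12r^\sigma u^2,\qquad z=|u|^q/q,\qquad H=2E>0,\qquad F=u'^2-uu''=H+(2-q)z>0.$$
Put $k=\frac{1-\sigma}2\in(0,1)$ and
$$\gamma=\frac{kH+\sigma y}F,\qquad g=\frac\gamma r,\qquad h=0,\qquad b=u'+gu,\qquad c=u''+gu'.$$
Let $X=ru'/u$ and $M=q(2-q)z$. Then $uLu=M$ and $uL(u')=-2\sigma y/r$. Also
$$rF\gamma'=2k\sigma y+\sigma(\sigma+2X)y-\gamma(2\sigma y+MX).$$
Using $2k+\sigma=1$, and then $\sigma y=\gamma F-kH$, we get
$$\begin{aligned}r^2\mathcal D&=\gamma F-rF\gamma'-(X+\gamma)(\gamma M-2\sigma y)\\&=kH+4\sigma\gamma y-\gamma^2M\\&=\big[(2\gamma-k)^2+k(1-k)\big]H+(4-q)(2-q)\gamma^2z>0.\end{aligned}$$

**Step 6: (b) and (c) in all dimensions.** At a zero of $w$ we have $b=\dot w\ne0$. For $N\ge2$, (11) shows that $b\ne0$ where $\psi\le0$. So near a zero of $b$ all the functions are smooth, $h=0$, and $\mathcal D>0$.

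At that zero, $wc=-F<0$, and $\mathcal D>0$ gives $c\dot b>c^2$. Hence $w\dot b<0$. Therefore $b$ has at most one zero in each of the $n+1$ nodal intervals of $w$. This proves (b).

Suppose $R<\infty$, so that $q<2$. Near $R$ we have $y=o(z)$. Hence $F\ge\delta(H+z)$, and $g$ is bounded. Also $|h|\le C|\dot w|$ by (11), and $|u|=o(|u'|)$ by Lemma 4. Using Lemma 4 again,
$$\Big|\frac cb\Big|\le C\,\frac{|u|^{q-1}+|u'|}{|u'|}\le C|u|^{q/2-1}\le\frac C{R-r}.$$

Finally, let $N=1$ and $r\to0$. Then $\gamma\to k+\sigma/2=\frac12$. So $b\sim a/(2r)$, while $c=O(r^\sigma)$. Hence $c/b\to0$. ∎

## 4. The zeros of the variation

**Lemma 7.** *$\varphi$ has at least $n+1$ zeros in $I$.*

*Proof.* We use the following form of Sturm comparison. Let $\eta$ be bounded on an open interval $J$, with $\dot\eta$ locally absolutely continuous. Assume that $\eta$ vanishes at least linearly at each finite end of $J$, and that
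$$\eta L\eta\in L^1(J),\qquad \int_J\eta L\eta\ge0,\qquad L\eta\not\equiv0.$$
Then $\varphi$ has a zero in $J$.

Indeed, otherwise every compactly supported Lipschitz cutoff $\chi$ satisfies
$$\int_J\varphi^2\Big(\frac d{dt}\frac{\chi\eta}\varphi\Big)^2=\int_J\eta^2\dot\chi^2-\int_J\chi^2\eta L\eta.$$
We can let piecewise linear cutoffs $\chi$ increase to $1$ with $\int\eta^2\dot\chi^2\to0$. Then $\eta/\varphi$ is constant, contradicting $L\eta\not\equiv0$.

If $N=1$, extend $u$ and $v$ evenly and take $\eta=u$ on each nodal interval. Here $uLu=(2-q)|u|^q>0$, and the lemma follows.

Let $N\ge2$. For each of the $n$ zeros of $w$, take the component $J$ of $\{\theta\ne0\}$ containing it. Take also the component ending at $T$. It exists because $\theta=r^\nu(ru'+\frac\sigma{p-q}u)\ne0$ near $T$.

Since $\frac d{dt}(r^jw)=r^j\theta$, the function $r^jw$ is strictly monotone on each such $J$. It tends to $0$ at $T$. So these $n+1$ components are distinct. In each of them, $w\theta<0$ before the zero of $w$ (or before $T$), and $w\theta>0$ after it.

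We apply the criterion to $\eta=\theta$. This function is bounded. It tends to $0$ at the right end of $J$, and it vanishes at least linearly at each finite end.

By (9), $\theta L\theta$ is a linear combination of
$$py\,\theta/w=\dot y-(\alpha-pj)y\qquad\text{and}\qquad qz\,\theta/w=\dot z-(\beta-qj)z.$$
Each of these changes sign at most once in $J$, and $y,z$ are bounded and integrable. So $\theta L\theta\in L^1(J)$. Also $L\theta\not\equiv0$, since $py<qz$ just before the zero of $w$ (or $T$).

Again by (9),
$$s^{-1}\theta L\theta=\theta\dot\theta+\theta\,(|j|\dot w-\nu^2w).$$
Where $w\theta>0$, the last term equals $|j|\theta^2+(j^2-\nu^2)w\theta\ge0$. Where $w\theta<0$, it is at least $|j|\theta\dot w\ge-j^2w\dot w$. Hence
$$\frac2s\int_J\theta L\theta\ge\lim_{t\downarrow\inf J}(j^2w^2-\theta^2)\ge0.$$
For the last inequality, note that $\theta=0$ at a finite left end. At $-\infty$, $w$ is bounded and $\dot w\to0$. So each of the $n+1$ components contains a zero of $\varphi$. ∎

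For a radial function $d$, put $\Pi[d]=rd'+(N-2)d$ if $N\ge2$, and $\Pi[d]=d'$ if $N=1$. Then $\Pi[d]'$ equals $r\Delta d$ or $\Delta d$, respectively.

**Proposition 8.** *$v$ has exactly $n+1$ zeros in $(0,R)$. Near $R$, both $v$ and $\Pi[v]$ have the sign opposite to $u$.*

*Proof.* Where $b\ne0$, put $\omega=\varphi\dot\varphi-\varphi^2c/b$. Picone's identity reads

$$\dot\omega=\Big(\dot\varphi-\frac cb\varphi\Big)^2+\frac{\varphi^2}{b^2}\,\mathcal D. \tag{17}$$

The zeros of $b$ cut $I$ into relatively closed intervals $J_0,\dots,J_l$, with $l\le n+1$. In the interior of each, $\omega$ is strictly increasing. Also $\omega\to0$ at every zero of $\varphi$. This remains true at a common zero of $\varphi$ and $b$, because the zeros of $b$ are simple. Hence each $J_i$ contains at most one zero of $\varphi$.

We claim that $\omega>0$ in the interior of $J_0$. For $N=1$, this holds because $\omega(0+)=0$ by (c). For $N\ge2$, $\varphi$ is bounded near $-\infty$, so (17) gives $\dot\omega\ge\omega^2/\varphi^2\ge\delta\omega^2$ there. If $\omega\le0$ somewhere inside $J_0$, it would be negative at all earlier times and would blow up in finite backward time. This proves the claim. Thus $J_0$ contains no zero of $\varphi$.

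So $\varphi$ has at most $l\le n+1$ zeros. By Lemma 7 it has exactly $n+1$, and one of them lies in $J_l$. Consequently $uv<0$ near $R$, and

$$\omega\text{ is positive and increasing near }T. \tag{18}$$

Normalize signs so that $u>0>v$ near $R$. There $\Delta v=-f_uv<0$, so $\Pi[v]$ decreases. It remains to exclude that $\Pi[v]\ge0$ up to $R$. Suppose this holds.

If $R=\infty$, then $r^{N-2}v$ is negative and non-decreasing. So $\varphi$ is bounded near $+\infty$, and $\dot\omega\ge\delta\omega^2$ there. By (18), $\omega$ blows up in finite time, which is impossible.

If $R<\infty$, then $\Pi[v]$, $v$ and $v'$ are bounded near $R$, and $\int^R|f_uv|\,dr<\infty$. Lemma 4 gives $|f_u|\ge\delta(R-r)^{-2}$. So $v(R-)=0$ and $v=O(R-r)$. By (c), $\omega\to0$ at $T$, contradicting (18). ∎

## 5. Proof of Theorem 1

**Lemma 9.** *Let $u_*=u_{a_*}$ be a bound state with $Z(a_*)=n$. For $a$ close to $a_*$, we have $Z(a)=n$ if $a<a_*$, and $Z(a)=n+1$ if $a>a_*$.*

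*Proof.* Multiply all solutions by $(-1)^n$. Fix $r_1\in(0,R(a_*))$ and $\varepsilon$ as in (4). Choose $r_0>r_1$ so close to $R(a_*)$ that
$$0<u_*<\varepsilon,\qquad u_*'<0,\qquad v<0,\qquad \Pi[v]<0\qquad\text{on }[r_0,R(a_*)).$$
For $a$ near $a_*$, $u_a$ has exactly $n$ zeros in $(0,r_0)$. Moreover $0<u_a(r_0)<\varepsilon$ and $u_a'(r_0)<0$.

Put $d=\operatorname{sgn}(a_*-a)\,(u_a-u_*)$. By $C^1$ dependence on $a$, both $d(r_0)$ and $\Pi[d](r_0)$ are positive. As long as $0\le u_a\le\varepsilon$ and $d>0$, (4) gives $\Delta d>0$, so $\Pi[d]$ increases. If $N\le2$, then $d$ increases. If $N\ge3$, then $d\ge\min\{d(r_0),\Pi[d](r_0)/(N-2)\}$. Thus there is $\delta_a>0$ such that, beyond $r_0$,

$$d\ge\delta_a\quad\text{as long as }0\le u_a\le\varepsilon. \tag{19}$$

Let $a<a_*$. By (19), either $u_a\ge\delta_a$ on $[r_0,\infty)$, or $u_a$ passes through a local minimum with value in $(0,\varepsilon)$ before any further zero. At such a minimum $E<0$. In both cases $Z(a)=n$.

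Let $a>a_*$. Since $u_*\to0$, (19) shows that $u_a$ cannot stay non-negative. So it has a next zero $\rho$. This zero is simple, since otherwise $u_a$ would vanish beyond it. On $[r_0,\rho)$ we have $0<u_a<\varepsilon$. Writing $E_a,P_a$ for the functions attached to $u_a$, (4) gives
$$\rho^NE_a(\rho)=P_a(\rho)\le P_a(r_0).$$
By Lemma 4, the right side is as small as we like if we first take $r_0$ close to $R(a_*)$ and then $a$ close to $a_*$. Since $\rho\ge r_1$, we can ensure that $E_a(\rho)\le\delta_0$ and $\rho E_a(\rho)\le\delta_0$. Then (6) excludes a further zero in $(0,R(a))$. So $Z(a)=n+1$. ∎

Let $\mathcal B$ be the set of $a>0$ for which $u_a$ is a bound state. By Lemma 2, $\mathcal B$ is closed in $(0,\infty)$, and $Z$ is finite and locally constant off $\mathcal B$. By Lemma 9, $Z$ is constant on each side of a point of $\mathcal B$ and jumps there by exactly $+1$. In particular, $\mathcal B$ is discrete.

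Lemma 5 now shows that $\mathcal B=\{a_0<a_1<\cdots\}$, with $a_n\to\infty$ and $Z=n$ on $(a_{n-1},a_n]$. Theorem 1 follows from Lemmas 2, 3 and 4 and Proposition 8. ∎

## 6. Proof of Theorem 2

By Theorem 1, it suffices to show that a non-negative solution $u$ is radial. We use moving planes [12] in integral form.

Fix a direction, say $x_1$. For $\lambda>0$ let $\Sigma_\lambda=\{x_1>\lambda\}$, and let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$. Put $d_\lambda(x)=u(x)-u(x^\lambda)$. The set
$$\Lambda=\{\lambda>0:\ d_\lambda\le0\text{ in }\Sigma_\lambda\}$$
is closed in $(0,\infty)$.

Fix $r_1>0$ and $\varepsilon$ as in (4). Choose a ball $\Omega$ centred at $0$ that contains $\{u\ge\varepsilon\}$. For $\lambda\ge r_1$ put
$$G_\lambda=\Sigma_\lambda\cap\{u\ge\varepsilon\}\cap\{d_\lambda>0\}.$$
In $\Sigma_\lambda$ we have $|x^\lambda|<|x|$. Also, $f_u$ is bounded above on $[r_1,\infty)\times(0,\max u]$, and it is negative for $u\le\varepsilon$. Therefore, on $\Sigma_\lambda\cap\{d_\lambda>0\}$,
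$$-\Delta d_\lambda\le f(|x|,u(x))-f(|x|,u(x^\lambda))\le C\,\mathbf 1_{G_\lambda}d_\lambda.$$

Test with the compactly supported function $(d_\lambda-\tau)^+\mathbf 1_{\Sigma_\lambda}$ and let $\tau\downarrow0$. For $\zeta=d_\lambda^+\mathbf 1_{\Sigma_\lambda}$ we obtain, with some $\vartheta>0$,
$$\int|\nabla\zeta|^2\le C\int_{G_\lambda}\zeta^2\le C|G_\lambda|^\vartheta\int_\Omega|\nabla\zeta|^2.$$
The last step uses the Hölder and Sobolev–Poincaré inequalities, since $\zeta$ vanishes on half of $\Omega$. The constants do not depend on $\lambda\ge r_1$. So $\lambda\in\Lambda$ whenever $|G_\lambda|$ is small enough. In particular, all large $\lambda$ belong to $\Lambda$.

Let $\lambda\in\Lambda$, and take $r_1=\lambda/2$. Suppose $d_\lambda(x_0)=0$ and $u(x_0)>0$ at some $x_0\in\Sigma_\lambda$. Since $\sigma<0$, we have $\Delta d_\lambda\ge\delta$ near $x_0$. This is impossible at a maximum point. So $d_\lambda<0$ on $\Sigma_\lambda\cap\{u>0\}$.

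By dominated convergence, $|G_{\lambda'}|\to0$ as $\lambda'\to\lambda$. Hence $\Lambda$ is open, and $\Lambda=(0,\infty)$. Letting $\lambda\downarrow0$ in every direction shows that $u$ is radial. ∎

**Finite-energy solutions.** Let $u$ be a weak solution with $\nabla u\in L^2$ and $u\in L^q$. This class contains the class $H^1\cap L^{(m+1)/m}$ of [1]. Such a $u$ is bounded in $H^1$ on unit balls. Kato's inequality gives
$$-\Delta|u|\le|x|^\sigma|u|^{(p-2)^+}|u|+|x|^\sigma.$$
By (H) and Sobolev's inequality, both $|x|^\sigma|u|^{(p-2)^+}$ and $|x|^\sigma$ are bounded in $L^\ell$ on unit balls, for some $\ell>\max\{1,N/2\}$. The De Giorgi–Moser estimates show that $u$ is bounded, and then that it is uniformly continuous. Since $u\in L^q$, it tends to $0$ at infinity. So Theorems 1 and 2 apply to $u$.
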